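\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Hp}{H_{\rm per}}
\newcommand{\Em}{\mathsf{E}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Op}{\mathrm{Op}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Peierls substitution to all orders\\ from slowly varying Wannier functions}
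\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an electron in a crystal with slowly varying potentials $A(\epsi x)$ and $\phi(\epsi x)$, Panati, Spohn and Teufel showed that an isolated family of Bloch bands carries an almost invariant subspace and an effective Hamiltonian to all orders in $\epsi$. We give a short proof under the same assumptions which uses no pseudodifferential calculus. The Wannier functions are allowed to depend on the macroscopic position of their center. They are corrected order by order by inverting one linear map, and their span is the almost invariant subspace. The same formulas yield the first order correction to the Peierls substitution and the refined semiclassical model.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of transport in solids describes the electrons of a crystal one band at a time. It starts from the Hamiltonian
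\begin{equation}\label{Ham}
H^\epsi=\tfrac12\big(-\I\nabla_x-A(\epsi x)\big)^2+V_\Gamma(x)+\phi(\epsi x)
\quad\text{on } L^2(\R^d),
\end{equation}
where $V_\Gamma$ is periodic with respect to a lattice $\Gamma$, and $\epsi\ll1$ compares the lattice spacing with the scale of the external potentials. According to Peierls \cite{Pe}, these potentials turn a band function $E(k)$ into $E(\kappa)+\phi(r)$, where $r=\epsi x$ and $\kappa=k-A(r)$. At the next order the Berry curvature $\Omega$ and the magnetic moment $\M$ of the band appear, and a wave packet is expected to follow
\begin{equation}\label{Semi}
\begin{gathered}
\dot r=\nabla_\kappa H_{\rm sc}-\epsi\,\dot\kappa\times\Omega(\kappa),\qquad
\dot\kappa=-\nabla_r H_{\rm sc}+\dot r\times B(r),\\
H_{\rm sc}(\kappa,r)=E(\kappa)+\phi(r)-\epsi\,B(r)\cdot\M(\kappa),
\end{gathered}
\end{equation}
with $B$ the magnetic field, see \cite{SN,PST}.

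Panati, Spohn and Teufel \cite{PST} made this picture rigorous. Their main theorem attaches to an isolated family of bands a subspace which is invariant up to $\Or(\epsi^\infty)$, together with an effective Hamiltonian for the motion inside it. Their proof, also presented in \cite{Te}, first develops a Weyl calculus for equivariant symbols with values in unbounded operators. It then builds a projection from local Moyal resolvents, builds a unitary by a second recursion, and conjugates $H^\epsi$. The extensions to more general magnetic fields in \cite{DL,FT} follow this scheme. In \cite{ST} semiclassical equations of the type (\ref{Semi}) are derived from the projection alone.

The closest predecessor of the present work is due to Dimassi, Guillot and Ralston \cite{DGR}. They solve directly for an approximately isometric intertwiner and an effective Hamiltonian, and we take the idea of this single recursion from them. Their theorem concerns one simple band of a smooth potential, possibly with a constant magnetic field, to any finite order; they remark that several bands could be treated as well. Their intertwiner maps into a space in which $x$ and $\epsi x$ are independent variables, and it is controlled by pseudodifferential calculus.

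Wannier functions which depend on the field or on the site are also an old tool \cite{Lu,Wa,KO}. They were used rigorously for bands separated by a spectral gap in \cite{HS,Ne91,CHN}. When the gap is only local in $k$, Cornean, Helffer and Purice \cite{CHP} use localized frames and magnetic pseudodifferential operators to treat fields without slow variation, with errors of fixed finite order. Cornean, Peluso and Thorn \cite{CPT} construct the projection to all orders by elementary means for lattice models in a constant magnetic field.

Our aim is to prove the full theorem of \cite{PST} by elementary means. We place at each site $\gamma\in\Gamma$ the functions $w(\epsi,\epsi\gamma;x-\gamma)$, where $w(\epsi,r;\cdot)$ is localized and depends smoothly on $(\epsi,r)$. Only three operations on such families are needed: applying $H^\epsi$, forming linear combinations, and taking overlaps. Each is given by an \emph{exact} formula which is smooth in $\epsi$ down to $\epsi=0$, where it becomes a pointwise product of Bloch functions. Hence Taylor's formula takes the place of the Moyal expansion, and the Cauchy--Schwarz inequality that of the Calder\'on--Vaillancourt theorem. The gap condition is needed only to invert one linear map. No resolvent symbols or contour integrals occur, and crossings inside the family and singular potentials $V_\Gamma$ require no extra argument. The only external input is standard Bloch--Floquet theory.

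One clause of the theorem has to be corrected. As printed in \cite{PST}, it compares the almost invariant projection with the unperturbed band projection, which is false in general when $A\neq0$. We prove the version with the Peierls substituted projection, which is what the argument in \cite{PST} gives as well, see Remark~\ref{Rem}.

Section~2 fixes the setting. Section~3 states and proves the main theorem and then computes the first order correction. Section~4, which is not needed for the main theorem, derives (\ref{Semi}).

\section{The periodic Hamiltonian}

Let $\Gamma^*$ be the dual lattice, $M^*$ its centered fundamental cell with normalized measure $\D k$, and $\T^d=\R^d/\Gamma$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. The hypotheses below are those of \cite{PST}.

\medskip\noindent
{\bf Assumption A$_1$.} {\em The real $\Gamma$-periodic potential $V_\Gamma$ is infinitesimally $\Delta$-bounded. The real functions $\phi,A_1,\dots,A_d$ are smooth and bounded with all their derivatives.}
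\medskip

Thus $H^\epsi$ is self-adjoint on $H^2(\R^d)$. We recall some standard facts, see e.g.\ \cite{Ku,Te}. A function $u:\R^d\to L^2(\T^d)$ is called \emph{equivariant} if $u(k-\gamma^*,y)=\E^{\I\gamma^*\cdot y}u(k,y)$ for all $\gamma^*\in\Gamma^*$. The Zak transform
\[
(\U u)(k,y)=\sum_{\gamma\in\Gamma}\E^{-\I k\cdot(y+\gamma)}u(y+\gamma)
\]
is unitary from $L^2(\R^d)$ onto the space $\mathcal H_\tau$ of equivariant functions with the norm of $L^2(M^*,L^2(\T^d))$. We identify these two spaces. Under $\U$,
\begin{equation}\label{rules}
x\mapsto\I\nabla_k,\qquad -\I\nabla_x\mapsto-\I\nabla_y+k,\qquad
u(\cdot-\gamma)\mapsto\E^{-\I\gamma\cdot k}\,\U u .
\end{equation}
The operator $-\frac12\Delta+V_\Gamma$ has the fibers
\[
\Hp(k)=\tfrac12(-\I\nabla_y+k)^2+V_\Gamma(y).
\]
They are self-adjoint on $H^2(\T^d)$, have compact resolvent, and satisfy $\Hp(k-\gamma^*)=\E^{\I\gamma^*\cdot y}\Hp(k)\E^{-\I\gamma^*\cdot y}$. Their eigenvalues, counted with multiplicity, are denoted by $E_1(k)\le E_2(k)\le\dots$

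\begin{definition}
Let $\In$ be a set of $\ell$ consecutive indices. The family $\{E_n\}_{n\in\In}$ is \emph{isolated} if $|E_n(k)-E_m(k)|$ has a positive lower bound for $n\in\In$, $m\notin\In$ and $k\in M^*$.
\end{definition}

We fix such a family. Let $P_\In(k)$ be its spectral projection, and $P_\In$ the operator with these fibers.

\medskip\noindent
{\bf Assumption A$_2$.} {\em ${\rm Ran}\,P_\In(k)$ has an orthonormal basis $\psi_1(k),\dots,\psi_\ell(k)$ which is smooth and equivariant in $k$.}
\medskip

For $\ell=1$ this is no restriction, since an isolated simple band of a real potential always has a smooth equivariant normalized Bloch function \cite{Ne83}.

We regard the row $\psi=(\psi_1,\dots,\psi_\ell)$ as a map $\C^\ell\to L^2(\T^d)$, so that matrices act on it from the right. Then
\[
\psi^*\psi=1,\qquad \psi\psi^*=P_\In,\qquad \Hp\psi=\psi\,\Em,\quad\text{where }\Em=\psi^*\Hp\psi .
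\]
The matrix $\Em(k)$ is Hermitian and periodic, with eigenvalues $E_n(k)$, $n\in\In$. The identities $(\Em+\I)^{-1}=\psi^*(\Hp+\I)^{-1}\psi$ and $\psi=(\Hp+\I)^{-1}\psi\,(\Em+\I)$ show that $\Em$ is smooth and that $\psi$ is smooth with values in $H^2(\T^d)^\ell$. The translates of the Wannier functions $\omega=\U^{-1}\psi$ form an orthonormal basis of ${\rm Ran}\,P_\In$. Hence $P_\In$ has the kernel
\[
P_\In(x,x')=\sum_{\gamma\in\Gamma}\omega(x-\gamma)\,\omega(x'-\gamma)^* .
\]

Of Weyl quantization we need only the definition. With $r$ represented by $\I\epsi\nabla_k$, it assigns to $\E^{-\I z\cdot k}F(r)$ the operator $\E^{-\I z\cdot k/2}F(\I\epsi\nabla_k)\E^{-\I z\cdot k/2}$. This operator sends $\E^{-\I x'\cdot k}$ to $F(\epsi\frac{x+x'}2)\E^{-\I x\cdot k}$, where $x=x'+z$. So in position space one simply evaluates $r$ at the midpoint. Two cases will occur.

First, identify the reference space $\K=L^2(M^*)\otimes\C^\ell$ with $\ell^2(\Gamma,\C^\ell)$ through $c\mapsto\sum_\gamma c_\gamma\E^{-\I\gamma\cdot k}$. A periodic matrix-valued symbol is then quantized as a hopping matrix $\widehat a=\Op(a)$:
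\begin{equation}\label{Weyl}
a(k,r)=\sum_{\gamma\in\Gamma}a^\gamma(r)\,\E^{-\I\gamma\cdot k},\qquad
\widehat a_{\gamma\gamma'}=a^{\gamma-\gamma'}\Big(\epsi\,\frac{\gamma+\gamma'}2\Big).
\end{equation}
Note that $\Op(a)^*=\Op(a^*)$. Second, for fixed $r$ the projections $P_\In(k-A(r))$ are the fibers of $\E^{\I A(r)\cdot x}P_\In\E^{-\I A(r)\cdot x}$. The Weyl quantization $P^\epsi_\In$ of the symbol $P_\In(k-A(r))$ therefore has the kernel
\begin{equation}\label{Peps}
P^\epsi_\In(x,x')=\E^{\I A(\epsi(x+x')/2)\cdot(x-x')}\,P_\In(x,x').
\end{equation}
In particular $P_\In^\epsi=P_\In$ if $A=0$.

\section{Adiabatic decoupling of Bloch bands}

Throughout we write
\[
\kappa=k-A(r),\qquad H_0(k,r)=\Hp(\kappa)+\phi(r),\qquad \Psi(k,r)=\psi(\kappa).
\]
Let $\Sy$ be the space of $\ell\times\ell$ matrix functions $a(\epsi,k,r)$ on $[0,1]\times\R^{2d}$ which are $\Gamma^*$-periodic in $k$, smooth, and bounded with all their derivatives. By Taylor's formula each $a\in\Sy$ has an asymptotic expansion $\sum_j\epsi^ja_j(k,r)$, uniformly with all derivatives in $(k,r)$. Thus $\Sy$ is contained in the class $S^1_{\tau\equiv1}(\epsi,\mathcal B(\C^\ell))$ of \cite{PST}. For operators, $\Or(\epsi^n)$ refers to the operator norm, and $\Or(\epsi^\infty)$ means $\Or(\epsi^n)$ for every $n$.

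\begin{theorem}\label{Main}
Let $\{E_n\}_{n\in\In}$ be isolated and assume {\rm(A$_1$)} and {\rm(A$_2$)}. For small $\epsi>0$ there are an orthogonal projection $\Pi^\epsi$ on $L^2(\R^d)$, a unitary $U^\epsi:{\rm Ran}\,\Pi^\epsi\to\K$ and a bounded self-adjoint operator $\widehat h$ on $\K$ such that
\begin{gather}
\big\|[H^\epsi,\Pi^\epsi]\big\|=\Or(\epsi^\infty),\qquad
\big\|\Pi^\epsi-P^\epsi_\In\big\|=\Or(\epsi),\label{T1}\\
\big\|\big(\E^{-\I H^\epsi t}-U^{\epsi*}\E^{-\I\widehat ht}U^\epsi\big)\Pi^\epsi\big\|=\Or(\epsi^\infty|t|),\qquad t\in\R.\label{T2}
\end{gather}
The operator $\widehat h$ is the Weyl quantization of a Hermitian symbol $h\in\Sy$ with principal symbol
\[
h_0(k,r)=\Psi^*H_0\Psi=\Em(k-A(r))+\phi(r).
\]
\end{theorem}

For the first order correction we sum over repeated coordinate indices and put $B_{jl}=\partial_jA_l-\partial_lA_j$.

\begin{corollary}\label{Cor}
Suppose the family consists of one $\ell$-fold degenerate eigenvalue $E(k)$. Let $\A_j=\I\psi^*\partial_j\psi$ and $\M_{jl}=\frac\I2\,\partial_j\psi^*(\Hp-E)\partial_l\psi$. Then $h_0=E(\kappa)+\phi(r)$ and
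\begin{equation}\label{h1}
h_1=\big(\partial_j\phi(r)-B_{jl}(r)\,\partial_lE(\kappa)\big)\A_j(\kappa)-B(r)\cdot\M(\kappa),
\end{equation}
where $B\cdot\M=B_{jl}\M_{jl}$.
\end{corollary}

For $d=3$ this is $h_1=-(-\nabla\phi+\nabla E\times B)\cdot\A-B\cdot\M$, the vector form of the formula in \cite[Corollary~4]{PST}.

\begin{remark}\label{Rem}
In \cite[Theorem~3]{PST} the second estimate in (\ref{T1}) is printed with $P_\In$ in place of $P^\epsi_\In$, although the projection constructed in Proposition~6 there has principal symbol $P_\In(k-A(r))$. The printed version cannot hold. Take $d=1$, the lowest band of $V_\Gamma=\cos x$, $\phi=0$ and a constant $A\ne0$. Then $H^\epsi$ is independent of $\epsi$. If $\Pi^\epsi\to P_\In$ and $[H^\epsi,\Pi^\epsi]\to0$ in norm, then $P_\In$ commutes with the resolvent of $H^\epsi$. So $\psi(k)$ is an eigenfunction of both $\Hp(k)$ and $\Hp(k-A)$, and by subtraction also of $\partial_y$. But no plane wave is an eigenfunction of $\Hp(k)$.
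\end{remark}

The proof of Theorem~\ref{Main} occupies the next three subsections. The corollary is proved at the end of the section.

\subsection{Slowly varying Wannier functions}

For $s=0,2$ let $\W^s$ be the space of rows $f=(f_1,\dots,f_\ell)$ of functions of $(\epsi,r;x)$ such that, for every $n$,
\[
[0,1]\times\R^d\ni(\epsi,r)\mapsto\langle x\rangle^nf(\epsi,r;\cdot)\in H^s(\R^d)^\ell
\]
is smooth and bounded with all its derivatives. We suppress the argument $\epsi$ and write $\widetilde f(k,r)$ for the Zak transform of $f(r;\cdot)$. By (\ref{rules}), weights in $x$ correspond to derivatives in $k$. Sobolev embedding in $k$ then gives the following description:
\begin{equation}\label{dict}
\parbox{0.84\textwidth}{\em $f\in\W^s$ if and only if $\widetilde f$ is a smooth equivariant function of $(\epsi,k,r)$ with values in $H^s(\T^d)^\ell$, each derivative of which is bounded for $k\in M^*$.}
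\end{equation}
Likewise $a\in\Sy$ if and only if every $(\epsi,r)$-derivative of $a^\gamma(r)$ decays faster than any power of $\gamma$, uniformly in $(\epsi,r)$.

Two elements of $\W^s$ or of $\Sy$ are \emph{congruent mod $\epsi^n$} if their difference is $\epsi^n$ times an element of that space. By Taylor's formula this means that their Taylor coefficients at $\epsi=0$ agree below order $n$.

For $f\in\W^0$ define $W_f:\K\to L^2(\R^d)$ by
\[
(W_fc)(x)=\sum_{\gamma\in\Gamma}f(\epsi\gamma;x-\gamma)\,c_\gamma .
\]
The three operations mentioned in the introduction are
\begin{align}
(\Hs f)(r;x)&=\Big(\tfrac12\big(-\I\nabla_x-A(r+\epsi x)\big)^2+V_\Gamma(x)+\phi(r+\epsi x)\Big)f(r;x),\label{op1}\\
(f\diamond a)(r;x)&=\sum_{\gamma\in\Gamma}f(r+\epsi\gamma;x-\gamma)\,a^\gamma(r+\tfrac\epsi2\gamma),\label{op2}\\
(f|f')^\gamma(r)&=\int_{\R^d}f(r+\tfrac\epsi2\gamma;x-\gamma)^*\,f'(r-\tfrac\epsi2\gamma;x)\,\D x .\label{op3}
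\end{align}

\begin{lemma}\label{Calc}
Let $f,f'\in\W^0$ and $a\in\Sy$. In the statements on $\Hs f$, let $f\in\W^2$.
\begin{enumerate}
\item[\rm(i)] $W_f$ and $\widehat a$ are bounded uniformly in $\epsi$. If $f\in\W^2$, then $W_f$ is bounded into $H^2(\R^d)$.
\item[\rm(ii)] $\Hs f$ and $f\diamond a$ belong to $\W^0$, $(f|f')$ belongs to $\Sy$, and $(f|f)$ is Hermitian. Moreover,
\[
H^\epsi W_f=W_{\Hs f},\qquad W_f\,\widehat a=W_{f\diamond a},\qquad W_f^*W_{f'}=\Op\big((f|f')\big).
\]
\item[\rm(iii)] At $\epsi=0$ one has $\widetilde{\Hs f}=H_0\widetilde f$, $\ \widetilde{f\diamond a}=\widetilde f\,a$ and $(f|f')=\widetilde f^{\,*}\widetilde{f'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sum $\sum_\gamma\langle x-\gamma\rangle^{-2d}$ is bounded in $x$. By Cauchy--Schwarz,
\[
|(W_fc)(x)|^2\le C\sum_\gamma\langle x-\gamma\rangle^{2d}\,|f(\epsi\gamma;x-\gamma)|^2\,|c_\gamma|^2 .
\]
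Integration gives $\|W_f\|\le C\sup_r\|\langle x\rangle^df(r;\cdot)\|_{L^2}$. For $f\in\W^2$ the same bound applies to the $x$-derivatives of $f$ up to order two. Since $\widehat a$ is a sum of weighted shifts, $\|\widehat a\|\le\sum_\gamma\sup_r|a^\gamma(r)|$.

(ii) The potential $V_\Gamma$ is bounded from $H^2$ to $L^2$ and commutes with the weights $\langle x\rangle^n$. Differentiating (\ref{op1})--(\ref{op3}) in $\epsi$ and $r$ produces expressions of the same form with extra powers of $x$ or $\gamma$. These powers and the weights are absorbed by the decay of the factors. Indeed, in (\ref{op2}) we have $\langle x\rangle\le2\langle x-\gamma\rangle\langle\gamma\rangle$, and in (\ref{op3}) we have $\langle\gamma\rangle\le2\langle x-\gamma\rangle\langle x\rangle$. This proves the membership statements. A shift of $x$ in (\ref{op3}) gives $(f|f)^{-\gamma}=((f|f)^\gamma)^*$, so $(f|f)$ is Hermitian.

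By (i) it suffices to check the operator identities on a sequence supported at one site $\gamma'$. Translate $x$ by $\gamma'$ and put $r=\epsi\gamma'$. Since $V_\Gamma$ is periodic, the first identity becomes (\ref{op1}). The second becomes (\ref{op2}), with $\gamma'+\gamma$ as the intermediate site. Finally, the $(\gamma'+\gamma,\gamma')$ entry of $W_f^*W_{f'}$ is (\ref{op3}) at $r=\epsi(\gamma'+\frac12\gamma)$, as (\ref{Weyl}) requires.

(iii) Set $\epsi=0$ and use (\ref{rules}) and the unitarity of $\U$.
\end{proof}

\subsection{The intertwining map}

We look for orthonormal functions which $H^\epsi$ maps to combinations of themselves, that is, for solutions of $\Hs w=w\diamond g$ and $(w|w)=1$. The linearization of these equations is a Grushin problem of the kind familiar from \cite{GMS}.

\begin{lemma}\label{Lin}
For every $\kappa\in\R^d$ the map
\[
L(\kappa)(v,b)=\big(\Hp(\kappa)v-v\,\Em(\kappa)-\psi(\kappa)b,\ \psi(\kappa)^*v\big)
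\]
is an isomorphism from $H^2(\T^d)^\ell\times\C^{\ell\times\ell}$ onto $L^2(\T^d)^\ell\times\C^{\ell\times\ell}$. Its inverse is smooth in $\kappa$. It maps pairs consisting of an equivariant row and a periodic matrix to pairs of the same kind.
\end{lemma}

\begin{proof}
Fix $\kappa$ and multiply the equation $L(v,b)=(u,z)$ on the right by a unitary matrix which diagonalizes $\Em$. In terms of the new columns, indexed by $n\in\In$, it reads
\[
(\Hp-E_n)v_n-\psi b_n=u_n,\qquad \psi^*v_n=z_n .
\]
The second equation determines $P_\In v_n$. By the gap condition $\Hp-E_n$ is invertible on ${\rm Ran}(1-P_\In)$, so the component of the first equation in this space determines $(1-P_\In)v_n\in H^2(\T^d)$. The remaining component determines $b_n$. Thus $L(\kappa)$ is bijective. It is bounded and smooth in $\kappa$, hence so is its inverse. The last claim holds because $L(\kappa-\gamma^*)$ is $L(\kappa)$ conjugated by multiplication of the first component with $\E^{\I\gamma^*\cdot y}$.
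\end{proof}

\begin{proposition}\label{Rec}
There are $w\in\W^2$ and $g\in\Sy$, with $\widetilde w=\Psi$ and $g=h_0$ at $\epsi=0$, such that for every $n$
\begin{equation}\label{eqs}
\Hs w\equiv w\diamond g,\qquad (w|w)\equiv1\pmod{\epsi^n}.
\end{equation}
\end{proposition}

\begin{proof}
We construct $\epsi$-independent $w_j\in\W^2$ and $g_j\in\Sy$ such that $w^{(n)}=\sum_{j<n}\epsi^jw_j$ and $g^{(n)}=\sum_{j<n}\epsi^jg_j$ satisfy (\ref{eqs}) mod $\epsi^n$. Since $A$ is bounded, $\kappa$ stays in a compact set for $k\in M^*$. So by (\ref{dict}) we may take $\widetilde w_0=\Psi$ and $g_0=h_0$. The case $n=1$ then follows from Lemma~\ref{Calc}(iii), because $H_0\Psi=\Psi h_0$ and $\Psi^*\Psi=1$.

Suppose that for some $n\ge1$
\[
\Hs w^{(n)}-w^{(n)}\diamond g^{(n)}=\epsi^nu,\qquad (w^{(n)}|w^{(n)})-1=\epsi^nz,
\]
with $u\in\W^0$ and $z\in\Sy$. Here $z$ is Hermitian. Add $\epsi^nw_n$ to $w^{(n)}$ and $\epsi^ng_n$ to $g^{(n)}$. The two defects remain multiples of $\epsi^n$. By Lemma~\ref{Calc}(iii) their coefficients of order $n$ are
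\[
\widetilde u+H_0\widetilde w_n-\widetilde w_nh_0-\Psi g_n
\qquad\text{and}\qquad
z+\Psi^*\widetilde w_n+\widetilde w_n^{\,*}\Psi,
\]
with $u$ and $z$ taken at $\epsi=0$. The scalar $\phi(r)$ cancels in the first expression, so both vanish for
\[
(\widetilde w_n,g_n)=-L(\kappa)^{-1}\big(\widetilde u,\tfrac12z\big)\big|_{\epsi=0}.
\]
By Lemma~\ref{Lin} and (\ref{dict}) this defines $w_n\in\W^2$ and $g_n\in\Sy$, which completes the induction.

It remains to sum the series by Borel's method. Let $\chi\in C^\infty_c(\R)$ equal $1$ near $0$ and put
\[
w=\sum_{j\ge0}\chi(t_j\epsi)\,\epsi^jw_j,\qquad g=\sum_{j\ge0}\chi(t_j\epsi)\,\epsi^jg_j .
\]
The $m$-th derivative of $\chi(t\epsi)\epsi^j$ in $\epsi$ is $\Or(t^{m-j})$. Hence, if $t_j\to\infty$ fast enough, the sums converge in each of the countably many seminorms of $\W^2$ and $\Sy$. They are congruent to $w^{(n)}$ and $g^{(n)}$ mod $\epsi^n$ for every $n$, and (\ref{eqs}) follows.
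\end{proof}

\subsection{The almost invariant subspace and the effective Hamiltonian}

\begin{proof}[Proof of Theorem~\ref{Main}]
Put $W=W_w$. By Lemma~\ref{Calc} the operators $W$, $H^\epsi W$ and $\widehat g$ are uniformly bounded, and (\ref{eqs}) gives
\[
W^*W=1+\Or(\epsi^\infty),\qquad H^\epsi W=W\widehat g+\Or(\epsi^\infty).
\]
Thus $\widehat g$ differs from the self-adjoint operator $W^*H^\epsi W$ by $\Or(\epsi^\infty)$. Let $h=\frac12(g+g^*)\in\Sy$. Then $h$ has principal symbol $h_0$, the operator $\widehat h$ is self-adjoint, and $\widehat h=\widehat g+\Or(\epsi^\infty)$.

For small $\epsi$ we orthonormalize as L\"owdin \cite{Lo} does and set
\[
J=W(W^*W)^{-1/2},\qquad \Pi^\epsi=JJ^*,\qquad U^\epsi=J^*|_{{\rm Ran}\,J}.
\]
The map $J$ is an isometry with range in $H^2(\R^d)$. So $\Pi^\epsi$ is an orthogonal projection and $U^\epsi$ is unitary onto $\K$. Since $J=W+\Or(\epsi^\infty)$ and $H^\epsi J=H^\epsi W+\Or(\epsi^\infty)$, we have
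\[
R:=H^\epsi J-J\widehat h=\Or(\epsi^\infty).
\]
On $H^2(\R^d)$ one has $[H^\epsi,\Pi^\epsi]=RJ^*-JR^*$, which is the first estimate in (\ref{T1}). Duhamel's formula
\begin{equation}\label{Duh}
\E^{-\I H^\epsi t}J-J\E^{-\I\widehat ht}=-\I\int_0^t\E^{-\I H^\epsi(t-s)}R\,\E^{-\I\widehat hs}\,\D s,
\end{equation}
multiplied on the right by $J^*$, gives (\ref{T2}).

Finally, $\Pi^\epsi=W_{w_0}W_{w_0}^*+\Or(\epsi)$ and $w_0(r;x)=\E^{\I A(r)\cdot x}\omega(x)$. The kernel of $W_{w_0}W_{w_0}^*$ is
\[
\sum_\gamma\E^{\I A(\epsi\gamma)\cdot(x-x')}\,\omega(x-\gamma)\,\omega(x'-\gamma)^* .
\]
The phase of the term $\gamma$ differs from the phase in (\ref{Peps}) by at most
\[
C\epsi\,|x+x'-2\gamma|\,|x-x'|\le C'\epsi\,\langle x-\gamma\rangle^2\langle x'-\gamma\rangle^2 .
\]
So the kernel of $W_{w_0}W_{w_0}^*-P^\epsi_\In$ is bounded in modulus by that of $C'\epsi\,W_fW_f^*$, where $f=\langle x\rangle^2(|\omega_1|,\dots,|\omega_\ell|)\in\W^0$. Lemma~\ref{Calc}(i) now gives the second estimate in (\ref{T1}).
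\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Write $D=\nabla_k\cdot\nabla_r$ and $\{F,G\}=\nabla_kF\cdot\nabla_rG-\nabla_rF\cdot\nabla_kG$. At $\epsi=0$ we have $\partial_\epsi\Hs=\frac12(x\cdot\nabla_r\Hs+\nabla_r\Hs\cdot x)$. Multiplication by $x$ or by $\gamma$ corresponds to $\I\nabla_k$. Taylor expansion of (\ref{op1}) and (\ref{op2}) therefore gives, mod $\epsi^2$,
\begin{align}
\widetilde{\Hs f}&\equiv H_0\widetilde f+\I\epsi\big(\nabla_rH_0\cdot\nabla_k\widetilde f+\tfrac12(DH_0)\widetilde f\,\big),\label{ex1}\\
\widetilde{f\diamond a}&\equiv\widetilde f\,a+\I\epsi\big(\nabla_r\widetilde f\cdot\nabla_ka+\tfrac12\widetilde f\,Da\big).\label{ex2}
\end{align}
Now $h_0$ is scalar. With $K=H_0-h_0$, the terms of order $\epsi$ in $\Hs w\equiv w\diamond g$ read
\[
\Psi g_1=K\widetilde w_1+\I\nabla_rK\cdot\nabla_k\Psi+\tfrac\I2(DK)\Psi-\I\{h_0,\Psi\}.
\]
Apply $\Psi^*$. We have $\Psi^*K=0$, hence $\Psi^*\nabla K=-(\nabla\Psi^*)K$. Applying $\Psi^*D$ to $K\Psi=0$ gives $\Psi^*(DK)\Psi=-\Psi^*(\nabla_kK\cdot\nabla_r\Psi+\nabla_rK\cdot\nabla_k\Psi)$. Therefore
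\[
g_1=-\I\Psi^*\{h_0,\Psi\}+\tfrac\I2\big(\nabla_k\Psi^*\cdot K\nabla_r\Psi-\nabla_r\Psi^*\cdot K\nabla_k\Psi\big).
\]
Since $\partial_{k_j}\Psi=\partial_j\psi$ and $\partial_{r_j}\Psi=-(\partial_jA_l)\,\partial_l\psi$, the second term is $-B\cdot\M$. Also, for any scalar symbol $a$,
\begin{equation}\label{X}
-\I\Psi^*\{a,\Psi\}=Xa,\qquad X:=\A_j(\kappa)\,\partial_{r_j}+\A_l(\kappa)\,(\partial_jA_l)\,\partial_{k_j}.
\end{equation}
Thus $g_1=Xh_0-B\cdot\M$, which is the right side of (\ref{h1}). It is Hermitian, so $h_1=g_1$.
\end{proof}

\section{Semiclassical dynamics}

We now take $\ell=1$ and recover the Egorov theorem \cite[Theorem~11]{PST}. Put $\Omega_{jl}=\partial_j\A_l-\partial_l\A_j$, and in (\ref{Semi}) read $(v\times B)_j=B_{jl}v_l$ and $(v\times\Omega)_j=\Omega_{jl}v_l$. Let $\Phi^t$ be the flow of (\ref{Semi}) in the variables $(k,r)$, where $k=\kappa+A(r)$. For a symbol $a(k,r)$ which is periodic in $k$, the Weyl quantization $a^{\rm w}=a(-\I\nabla_x,\epsi x)$ on $L^2(\R^d)$ is
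\[
(a^{\rm w}u)(x)=\sum_{\gamma\in\Gamma}a^\gamma\big(\epsi x-\tfrac\epsi2\gamma\big)\,u(x-\gamma).
\]

\begin{theorem}\label{Eg}
Assume {\rm(A$_1$)} and let $E$ be an isolated simple band. Let $a\in C^\infty_{\rm b}(\R^{2d})$ be $\Gamma^*$-periodic in $k$. Then for every $T>0$, uniformly for $|t|\le T$,
\[
\big\|\Pi^\epsi\big(\E^{\I H^\epsi t/\epsi}a^{\rm w}\E^{-\I H^\epsi t/\epsi}-(a\circ\Phi^t)^{\rm w}\big)\Pi^\epsi\big\|=\Or(\epsi^2).
\]
\end{theorem}

The strategy is that of \cite{PST}: move the observable to $\K$ and evolve it there. We compare the two classical flows through the modified symplectic form of \cite{LF} and \cite[Appendix~B]{PST}, which avoids a computation in components.

\begin{proof}
Each remainder below is controlled by finitely many derivatives of the symbols. The estimates are therefore uniform over bounded families of symbols, which may depend on $\epsi$ and $t$.

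\emph{Observables.} As in Lemma~\ref{Calc}, $a^{\rm w}W_f=W_{a\diamond f}$, where
\[
(a\diamond f)(r;x)=\sum_\gamma a^\gamma\big(r+\epsi(x-\gamma)+\tfrac\epsi2\gamma\big)f(r;x-\gamma)
\]
belongs to $\W^0$. Its Taylor expansion is (\ref{ex1}) with $a$ in place of $H_0$. Subtracting (\ref{ex2}), we see that $a\diamond w-w\diamond a$ has Zak transform $-\I\epsi\{a,\Psi\}$ mod $\epsi^2$. Apply $W^*$ to $a^{\rm w}W-W\widehat a$ and use Lemma~\ref{Calc} and (\ref{X}). This gives
\begin{equation}\label{obs}
J^*a^{\rm w}J=\Op\big((1+\epsi X)a\big)+\Or(\epsi^2).
\end{equation}

\emph{Commutators.} By (\ref{Weyl}), the product $\widehat a\,\widehat b$ has a symbol with Fourier coefficients
\[
\sum_{\alpha+\beta=\gamma}a^\alpha(r+\tfrac\epsi2\beta)\,b^\beta(r-\tfrac\epsi2\alpha).
\]
For scalar symbols, exchanging $a$ and $b$ amounts to replacing $\epsi$ by $-\epsi$. The commutator is thus odd in $\epsi$, and Taylor's formula gives
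\begin{equation}\label{comm}
\tfrac\I\epsi\,[\widehat a,\widehat b\,]=\Op(\{a,b\})+\Or(\epsi^2).
\end{equation}

\emph{The vector field.} Consider the 2-forms
\[
\sigma=\D k_j\wedge\D r_j=\D\kappa_j\wedge\D r_j+\tfrac12B_{jl}\,\D r_j\wedge\D r_l,
\qquad \Omega=\D(\A_j\,\D\kappa_j).
\]
Comparing the coefficients of $\D r_l$ and $\D\kappa_l$ shows that the vector field $Y$ of (\ref{Semi}) is determined by $\iota_Y(\sigma+\epsi\Omega)=-\D H_{\rm sc}$. For small $\epsi$ it is therefore well defined and periodic in $k$. In $C^\infty_{\rm b}$ we have $Y=Y_0+\epsi Y_1+\Or(\epsi^2)$, where
\[
\iota_{Y_0}\sigma=-\D h_0,\qquad \iota_{Y_1}\sigma=\D(B\cdot\M)-\iota_{Y_0}\Omega .
\]
By (\ref{X}), $\iota_X\sigma=-\A_j\,\D\kappa_j$. So $\mathcal L_X\sigma=-\Omega$, and
\[
\iota_{[X,Y_0]}\sigma=\mathcal L_X\iota_{Y_0}\sigma-\iota_{Y_0}\mathcal L_X\sigma=-\D(Xh_0)+\iota_{Y_0}\Omega .
\]
Adding, we get $\iota_{Y_1+[X,Y_0]}\sigma=-\D h_1$. Thus $\{h_0,\cdot\}=Y_0$ and $\{h_1,\cdot\}=Y_1+[X,Y_0]$, which implies
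\begin{equation}\label{conj}
\{h,(1+\epsi X)a\}=(1+\epsi X)\,Ya+\Or(\epsi^2)\quad\text{in }C^\infty_{\rm b}.
\end{equation}

\emph{Time evolution.} The symbols $a(t)=a\circ\Phi^t$ are periodic in $k$ and satisfy $\partial_ta(t)=Ya(t)$. By Gronwall's lemma they are bounded in $C^\infty_{\rm b}$ for $|t|\le T$ and small $\epsi$. Put $b(t)=(1+\epsi X)a(t)$. By (\ref{comm}) and (\ref{conj}), the derivative in $s$ of
\[
\E^{\I\widehat hs/\epsi}\,\Op\big(b(t-s)\big)\,\E^{-\I\widehat hs/\epsi}
\]
is $\Or(\epsi^2)$. Integrating from $0$ to $t$ and using (\ref{obs}) at both ends, we obtain
\[
\E^{\I\widehat ht/\epsi}J^*a^{\rm w}J\,\E^{-\I\widehat ht/\epsi}=J^*a(t)^{\rm w}J+\Or(\epsi^2).
\]
By (\ref{Duh}) we may replace $J\E^{-\I\widehat ht/\epsi}$ with $\E^{-\I H^\epsi t/\epsi}J$, and likewise for the adjoints. Multiplying by $J$ on the left and by $J^*$ on the right completes the proof.
\end{proof}

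\end{document}
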